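# A short proof of the 3-local characterisation of ${}^2E_6(2)$ and $M(22)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parker, Salarian and Stroth characterised the almost simple groups with socle ${}^2E_6(2)$ or $M(22)$ by the approximate structure of the centraliser of an element of order 3. We give a much shorter proof of both of their theorems. It uses one earlier 3-local identification instead of three, and it never has to construct subgroups of index 2 or 3. The classification of finite simple groups is not used.

## 1. Introduction

All groups are finite. We prove the following statement, which comprises both main theorems of [PSS].

**Theorem.** *Let $Z\le G$ and $H=C_G(Z)$. Suppose that $Q=F^*(H)$ is extraspecial of order $3^7$ with centre $Z$, and that one of the following holds.*

* **(E)** *$O_2(H/Q)\cong Q_8\times Q_8\times Q_8$.*
* **(F)** *$O_2(H/Q)$ is isomorphic to a subgroup of order $2^7$ of $Q_8\times Q_8\times Q_8$ containing the centre.*

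*Suppose that $Z$ is not weakly closed in a Sylow 3-subgroup of $G$. Then $Z$ is not weakly closed in $Q$. In case (E), $G$ is ${}^2E_6(2)$, ${}^2E_6(2).2$, ${}^2E_6(2).3$ or ${}^2E_6(2).S_3$. In case (F), $G$ is $M(22)$ or $\operatorname{Aut}M(22)$.*

### Previous work

Parker [Pa] characterised $M(22)$ under more restrictive 3-local hypotheses. The only proof of the Theorem that I know is that of Parker, Salarian and Stroth [PSS], a paper of 47 journal pages. Comparisons below refer to its arXiv version. Gautam's recent work [Ga] on the same Sylow 3-subgroup concerns fusion systems, rather than the identification of $G$.

The proof in [PSS] uses 3-local identifications of $U_6(2)$ [PS1], $F_4(2)$ [PS2] and $\Omega_8^+(2){:}3$ [Ast]. It determines a second 3-local subgroup by means of a generalised quadrangle, lists the involution classes of $2^{20}{:}U_6(2){:}2$, and proves a theorem on strongly 3-embedded subgroups. It also constructs $2^{10}.M_{22}$, makes three transfer arguments, and constructs a building of type $F_4$.

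### What is new

Of the ingredients just listed, we need only the identification of $U_6(2)$. Four arguments replace the rest.

1. Short calculations with quadratic forms and one reflection give the 3-fusion needed to find $U_6(2)$ (§3).
2. A numerical criterion for strong closure determines the involution centraliser in case (E) (§4).
3. In both cases, a graph on a class of involutions has components of diameter two. Each component is therefore a set of 3-transpositions or $\{3,4\}^+$-transpositions (§5).
4. A fixed-point argument treats the simple groups and their extensions together (§6).

The general theorems of Fischer and Timmesfeld take the place of Aschbacher's involution-centraliser characterisation of $M(22)$ and of Tits's theorems on buildings.

No result of [PSS] is assumed, but several ideas come from there: the decomposition of $Q$, the use of Thompson's lemma and of the group $J$, the two sections in which $U_6(2)$ is found, the product of ten quaternion groups, Lemma 5.2, and the use of the theorems of Goldschmidt and Holt. Lemma 4.3 is a variant of a weak closure estimate of Goldschmidt [Go]. Section 5 is in the spirit of the commuting-graph methods of [Fi, As].

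## 2. Quoted results

We use coprime action, Thompson's $A\times B$ lemma, Burnside's normal complement theorem, Glauberman's $Z^*$-theorem [Gl], and the following four theorems. We write $O(X)$ for $O_{2'}(X)$.

**Theorem A** (Parker–Stroth [PS1, Theorem 1.2]). *Let $Y\le X$ have order 3. Suppose that $P=F^*(C_X(Y))$ is extraspecial of order $3^5$ with centre $Y$, and that $C_X(Y)/P$ has a normal subgroup $Q_8\times Q_8$. If $Y$ is weakly closed in $P$ but not in $C_X(Y)$, then $U_6(2)\le X\le\operatorname{Aut}U_6(2)$.*

**Theorem B** (part of Goldschmidt [Go, Theorem A]). *Suppose that $O(X)=1$ and that $A$ is abelian and strongly closed in a Sylow 2-subgroup $T$ of $X$. Then $A$ contains every involution of $T\cap\langle A^X\rangle$.*

**Theorem C** (Fischer [Fi, As]; Timmesfeld [Ti]). *Let $\Delta$ be a class of involutions in a nonabelian simple group $X$. Suppose that $|de|\le4$ for all $d,e\in\Delta$, and that $[d,e]\in\Delta$ whenever $|de|=4$.*

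* *If order 4 does not occur, then $\Delta$ is the class of transvections of $Sp_{2n}(2)$ or $U_n(2)$, a class of reflections in a projective orthogonal group over $\mathbb F_3$, or the class of 3-transpositions of $M(22)$ or $M(23)$.*
* *If order 4 occurs, then $X$ is of Lie type over $\mathbb F_2$ and $\Delta$ is a class of root elements.*

**Theorem D** (Holt [Ho], in the form recorded in [PS2, §2]). *Let $P$ be a proper subgroup of a simple group $X$. If a 2-central involution fixes exactly one point of $X/P$, then $P$ is soluble or $(X,P)\cong(A_n,A_{n-1})$.*

We also use standard facts about three known groups. See [At, AS, GLS], with [Lu] for the modular representations, [As] for $M(22)$, and [Wi, §§3, 5] for a list of the centralisers in ${}^2E_6(2)$.

### The group $K=U_6(2)$

Let $W$ be the natural $\mathbb F_4SU_6(2)$-module, with orthonormal basis $w_1,\dots,w_6$. *Lines* and *planes* are totally isotropic subspaces of dimensions 2 and 3. The transvection with isotropic *centre* $v$ is $x\mapsto x+(x,v)v$. Two transvections commute exactly when their centres are orthogonal.

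The group $K$ has two orbits on ordered pairs of distinct transvections. It is transitive on ordered pairs of planes with a given dimension of intersection. We have $|K|_2=2^{15}$ and $|K|_3=3^6$, and $\operatorname{Out}K\cong S_3$ is generated by diagonal and field automorphisms.

* **(U1)** The involution classes of $K$ are determined by the *rank* $j=\dim[W,t]\in\{1,2,3\}$, and are represented by permutation matrices with $j$ transpositions. If $j=1$, then $C_K(t)=2^{1+8}{:}SU_4(2)$, with natural action on $2^8$, and $F^*(C_L(t))=2^{1+8}$ whenever $K\le L\le\operatorname{Aut}K$. If $j>1$, then $|C_K(t)|_3=9$. The centraliser in $K$ of an outer involution embeds in $Sp_6(2)$, of order $2^9\cdot3^4\cdot35$.
* **(U2)** The 3-central elements of order 3 are conjugate to $\operatorname{diag}(1,1,1,\omega,\omega,\omega)$, where $\omega\in\mathbb F_4$ has order 3.
* **(U3)** The largest elementary abelian 2-subgroups of $\operatorname{Aut}K$ have order $2^9$. They are the unipotent radicals of the stabilisers of planes $\pi$. The fixed space of such a radical on $\Lambda^3W$ is $\Lambda^3\pi$.
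* **(U4)** In characteristic 2, the unique smallest nontrivial absolutely irreducible $K$-module is $\Lambda^3W$, of dimension 20. There is an ordinary character of degree 22 with value 6 on involutions of rank 2.

### The groups $X={}^2E_6(2)$ and $X=M(22)$

Their outer automorphism groups are $S_3$ and $C_2$ respectively.

* **(S1)** Let $y\in\operatorname{Aut}X$ have order 3, and suppose that it is not a 3-central element of $X$. For ${}^2E_6(2)$, the group $C_X(y)$ is insoluble. For $M(22)$, we have $|C_X(y)|_3=3^7$.
* **(S2)** Every involution of $X$ centralises a 3-central element of order 3. Every outer involution centralises a perfect subgroup of order divisible by $3^4$. Indeed, the centralisers in $X$ of outer involutions are $F_4(2)$ and $[2^{15}]{:}Sp_6(2)$ for ${}^2E_6(2)$. For $M(22)$ they are $\Omega_8^+(2){:}S_3$, $2\times Sp_6(2)$ and $2^6{:}U_4(2){:}2$.
* **(S3)** The number of long root elements of ${}^2E_6(2)$ is odd. In $M(22)$, the products of two distinct commuting 3-transpositions form one class, of odd size. Its centraliser $(2\times2^{1+8}){:}U_4(2){:}2$ has no nontrivial normal subgroup of odd order.

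## 3. The 3-local analysis

Write $Z=\langle z\rangle$, $V=Q/Z$ and $\bar H=H/Q\le Sp(V)$. For a conjugate $Y$ of $Z$, let $H_Y,Q_Y,V_Y$ be the corresponding objects. A Sylow 3-subgroup of $H$ has centre $Z$, so it is Sylow in $G$. By hypothesis, $H$ contains a conjugate of $Z$ other than $Z$.

Let $R$ be a Sylow 2-subgroup of $O_{3,2}(H)$. Then $\Omega=\Omega_1(R)\le Z(R)$ has order 8, and $Q\Omega\trianglelefteq N_G(Z)$. The eigenspaces of $\Omega$ on $V$ are nondegenerate and mutually orthogonal, and there are at least three of them. Hence
$$V=V_1\perp V_2\perp V_3,\qquad \Omega=\langle r_1,r_2,r_3\rangle,\qquad \bar H\le SL_2(3)\wr S_3,$$
where $\dim V_i=2$, and $r_i$ negates $V_i$ and centralises the other summands. Let $Q_i$ be the preimage of $V_i$. The *weight* of a vector is the number of its nonzero components.

Put $f=r_1r_2r_3$ and $H_0=C_H(f)$. Then $H=QH_0$, $Q\cap H_0=Z$ and $R=O_2(H_0)$. Each $a\in V$ has a unique preimage $\hat a$ inverted by $f$. In particular $Q$ has exponent 3. Normalise the symplectic form so that $\hat a\hat b=\widehat{a+b}\,z^{(a,b)}$. For $h\in H_0$ we have $\hat a^h=\widehat{ah}$, and so
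$$h^{\hat a}=h\,\widehat{a-ah}\,z^{(a,ah)}.\tag{1}$$

Call an element *diagonal* if it normalises each $V_i$. An element $y$ of order 3 in $\bar H$ is of one of two kinds.

* It is diagonal. It then induces transvections on $k(y)=\dim[V,y]$ of the $V_i$, and $[V,y]\le C_V(y)$.
* It is *cyclic*, meaning that it permutes the $V_i$ cyclically. Then $V$ is a free $\mathbb F_3\langle y\rangle$-module, and $C_V(y)=[V,y,y]$ has dimension 2.

In both cases $C_V(y)=[V,y]^\perp$. The 3-subgroups of $\bar H$ lie in $3\wr3$, which has order 81 and exponent 9. Its only elementary abelian subgroup of order 27 is the base group, which contains elements with $k=1$.

**Proposition 3.1.** *$Z$ is not weakly closed in $Q$.*

*Proof.* Suppose that it is. Let $Y=\langle y\rangle\ne Z$ be any conjugate of $Z$ in $H$. Then $Y\not\le Q$ and $Z\not\le Q_Y$. Put $P=C_Q(Y)$ and $U=Q\cap Q_Y\le P$, and let $U_0\cong U$ be the image of $U$ in $V$.

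We have $[P,U]\le Z\cap Q_Y=1$. Also $|P:U|\le27$, since $P/U$ embeds in $H_Y/Q_Y$. For $1\ne u\in U$, the elements $yu$ and $u$ are conjugate in $Q_Y$, and $u\in Q\setminus Z$. Therefore
$$y^G\cap yU=\{y\}.\tag{2}$$
Write $y=h\hat v$ with $h\in H_0$.

*Case 1: $v\in[V,y]$.* By (1), after conjugating in $Q$ we may assume that $y\in H_0$. Then $f$ normalises $U$, and inverts it because $U\cap Z=1$. By (1) and (2), it suffices for a contradiction to find $a\in V$ with
$$0\ne a-ay\in U_0,\qquad (a,ay)=0.\tag{3}$$

If $1\ne s\in\Omega$ centralises $y$, Thompson's lemma for $\langle s\rangle\times Z$ acting on $Q_Y$ gives
$$1\ne[C_{Q_Y}(Z),s]\le Q_Y\cap Q\Omega=U.$$
Hence $[U,s]\ne1$.

If $y$ is cyclic, take $s=f$. Then $0\ne U_0\le C_V(y)=[V,y,y]$, so some $a\in[V,y]$ has $0\ne a-ay\in U_0$. Since $a$ is orthogonal to $C_V(y)$, it satisfies (3).

If $y$ is diagonal, it centralises $\Omega$, so $U_0$ meets every $V_i$ nontrivially. Since $[P,U]=1$, no $Q_i$ lies in $P$. Thus $k(y)=3$ and $U_0=[V,y]=C_V(y)$. The quadratic form $a\mapsto(a,ay)$ has a nontrivial zero on a 3-dimensional complement to $C_V(y)$. This zero satisfies (3).

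*Case 2: $v\notin[V,y]$.* We now know that this holds for every choice of $y$. Since $y^3=1$, we have $v(1+y+y^2)=0$. So $V$ is not free, and $y$ is diagonal. Put $k=k(y)$, and let $I$ be the preimage of $[V,y]$ in $Q$. It is elementary abelian of order $3^{k+1}$. We have
$$P/Z=C_V(y)\cap v^\perp,\qquad |P|=3^{6-k}.$$
Counting gives $y^Q=yI$, so $U\cap I=1$ by (2).

We claim that $k\ge2$ and $|P\cap I|=27$. If $k=3$, then $P\le I$ and the claim is clear. If $k\le2$, then $|U|\ge3^{3-k}$. But $U_0$ lies in $(P/Z)^\perp=[V,y]\oplus\langle v\rangle$ and meets $[V,y]$ trivially. Hence $k=2$ and $v\in[V,y]+U_0\le C_V(y)$. This gives $I\le P$ and proves the claim.

Now $P\cap I$ embeds in $H_Y/Q_Y$, so it contains an element $c$ inducing a transvection on $V_Y$. Then $yc$ is a conjugate of $y$ in $H_Y$ with $k=1$. This contradicts the claim, applied in $H_Y$. ∎

**Lemma 3.2.** *Let $Y\ne Z$ be any conjugate of $Z$ in $Q$. Put $YZ/Z=\langle v\rangle$, $U=Q\cap Q_Y$ and $P=C_{Q_Y}(Z)$, and let $P\le S\in\operatorname{Syl}_3(H)$.*

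1. *$Z\le Q_Y$, $|U|=3^4$, and $\bar P=\langle\sigma,\xi\rangle\cong3^2$, where $\sigma$ is cyclic and $\xi\in Z(\bar S)$ is diagonal with $k(\xi)=3$.*
2. *$C_V(\xi)$ has a basis $e_i\in V_i$, permuted cyclically by $\sigma$, with $v=e_1+e_2+e_3$. No vector of $U/Z$ has weight 1.*
3. *$|S:C_S(Y)|=3$, and $\bar H$ contains no transvection.*

*Proof.* The group $C_Q(Y)$ contains an extraspecial group of order $3^5$. This cannot embed in $H_Y/Q_Y$, so $Z\le Q_Y$. Thus $|P|=3^6$ and $Z(P)=YZ$. As $U'\le Y\cap Z=1$, we have $|U|\le3^4$. So $\bar P\cong P/U$ is elementary abelian of order at least 9. From $[C_Q(Y),P]\le U$ and $[U,P]\le Y$ we obtain
$$[v^\perp,P]\le U/Z,\qquad [U/Z,P]\le\langle v\rangle,\qquad C_{U/Z}(P)=\langle v\rangle.$$

Suppose that $P$ is diagonal. Then $[V,P,P]=0$, so $[v^\perp,P]\le\langle v\rangle$. Hence the quadratic forms $a\mapsto(a,ag)$, for $g\in\bar P$, vanish on $v^\perp$. They make up a space of dimension at least 2 of forms $\sum c_ix_i^2$, where $x_i$ is a fixed nonzero linear form on $V_i$. The nonzero forms of this shape with a linear factor are $\pm x_i^2$ and $x_i^2-x_j^2$. No two independent ones share a factor, a contradiction.

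So $\bar P$ contains a cyclic element $\sigma$. Its centraliser in $3\wr3$ has order 9 and is generated by $\sigma$ and the centre. This gives (1). The fixed space of $\bar P$ has dimension 1 and contains $v$, which gives the first part of (2). If $a$ has weight 1, then $a\sigma-a$ has weight 2, so $a\notin U/Z$.

It follows that $C_V(S)=\langle v\rangle$, so $S$ normalises $YZ$. As $Q$ is transitive on the three complements to $Z$ in $YZ$, we have $|S:C_S(Y)|=3$ and $S=QC_S(Y)$. Thus $\bar P\trianglelefteq\bar S$. A transvection $\tau\in\bar S$ would give a diagonal element $[\tau,\sigma]\in\bar P$ with $k=2$, contrary to (1). ∎

Fix this notation, numbering the $V_i$ so that $e_i\sigma=e_{i+1}$. Put
$$r=r_1,\qquad q=\hat e_1,\qquad u=r_1r_2,\qquad C=C_G(r).$$
By Lemma 3.2(2), $Z$ is the only conjugate of $Z$ in $Q_1$ or in $Q_2Q_3$.

**Lemma 3.3.** *Some $g\in C_G(\langle r,q\rangle)$ satisfies $Z\ne Z^g\le H$.*

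*Proof.* Let $B=\langle z,\hat e_1,\hat e_2,\hat e_3\rangle$, the preimage of $C_V(\xi)$. Let $B^*\le Q_Y$ be its counterpart when $Y$ and $Z$ are interchanged.

Choose $x\in P$ with image $\xi$. Then $[U\langle x\rangle,B]\le Z$, and $U\langle x\rangle/Y$ has dimension 4. So each element of $B$ centralises a 3-space of $V_Y$, and is therefore diagonal on $V_Y$. Lemma 3.2(1), with $Y$ and $Z$ interchanged, now gives $[B,B^*]\le Y$. Symmetrically, $B^*$ acts on $V$ through $\langle\xi\rangle$, and $[B,B^*]\le Z$. Thus $[B,B^*]=1$.

We have $C_Q(B)=B$, and $B^*\ne B$ by Lemma 3.2(2). Choose $h\in H_0$ with image $\xi$. It centralises $B$ and $\Omega$, so
$$J:=BB^*=C_{Q\langle h\rangle}(B)=B\langle h\rangle.$$
This group is elementary abelian and normalised by $S$. The involution $r$ acts on it as a reflection, with $[J,r]=\langle q\rangle$, and does not normalise $Y$.

By symmetry, some $g\in N_G(J)$ acts as a reflection and does not normalise $Z$. It centralises a subgroup of order 3 in $\langle z,q\rangle$ other than $Z$. After conjugating by $Q$, we may assume that $g$ centralises $q$.

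Next, if $s\in S$ and $|[J,s]|=3$, then $[J,s]=Z$. Indeed, $s$ must be diagonal, so $[B,s]\le Z$. If $[B,s]=1$, then $s\in H_0B$, and so $[J,s]\le Q\cap H_0=Z$.

The reflections $r$ and $r^g$ both have commutator $\langle q\rangle$ on $J$. So $rr^g$ acts trivially or as a transvection with commutator $\langle q\rangle$. By the previous paragraph and Sylow's theorem, the second possibility would make $\langle q\rangle$ conjugate to $Z$. Hence $r^g\in rC_G(J)$.

Finally, $C_G(J)$ is a 3-group, since it lies in $H$ and centralises $B/Z$ and its dual $Q/B$. So $r^g$ is conjugate to $r$ under $C_G(J)$, and we can adjust $g$ to centralise $r$. ∎

**Lemma 3.4.** *Put $R_1=C_R(V_2+V_3)$.*

1. *In case (E), $R_1\cong Q_8$. In case (F), $R_1=\langle r\rangle\le R'$ and $|\bar S|=9$.*
2. *$F^*(C_H(r)/R_1)$ is the image of $Q_2Q_3$, and the quotient by it has a normal subgroup $Q_8\times Q_8$.*
3. *In case (E), $C_H(q)=\langle q\rangle\times C_H(r,q)$ and $C_H(r)=R_1\rtimes C_H(r,q)$.*
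4. *$r$ and $u$ are not conjugate in $G$. In case (F), $|C_G(u)|_3=3^4$.*

*Proof.* (1) Case (E) is clear. In case (F), identify $Q_8^3/\Omega$ with $\mathbb F_4^3$ so that $\xi$ acts as the scalar $\omega$. Then $R/\Omega$ is a $\sigma$-invariant hyperplane, so its equation has three nonzero coefficients. Hence $R_1=\langle r\rangle$, and $R$ induces $Q_8\times Q_8$ on each $V_i+V_j$. The only diagonal matrices preserving this hyperplane are scalars, so $|\bar S|=9$. Also, $R$ contains elements $(a,*,\pm1)$ and $(b,\pm1,*)$ with $[a,b]\ne1$. Their commutator is $r$.

(2) We have $C_H(r)=Q_2Q_3N_{H_0}(V_1)$. The group $C_{\bar H}(V_2+V_3)\le SL(V_1)$ contains no transvection, so it is a 2-group. Its three conjugates generate a normal 2-subgroup, so it equals $\bar R_1$. Thus $C_H(r)/R_1Q_2Q_3$ acts faithfully on $V_2+V_3$. It has the normal subgroup $R/R_1\cong Q_8\times Q_8$, which contains its own centraliser in $Sp_4(3)$. This proves (2).

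(3) We have $C_H(q)=\langle q\rangle\times Q_2Q_3C_{H_0}(e_1)$, and $R_1$ is regular on $V_1\setminus\{0\}$.

(4) Let $S_0$ be the diagonal subgroup of $S\cap H_0$. For $s\in\{r,u\}$, the group $C_Q(s)S_0$ is Sylow in $C_H(s)$. Its derived group lies in $B$ and contains $\hat e_3$. So the third term of its lower central series is $Z$, and it is Sylow in $C_G(s)$. Since $C_Q(r)=Q_2Q_3$ and $C_Q(u)=Q_3$, both assertions follow. ∎

The elements $r_2$ and $rr_2$ are therefore not conjugate. We shall often use this in the following form:
$$\text{if } e\in r_2^C,\ c\in C\text{ and }[e,c]\in\langle r\rangle,\text{ then }[e,c]=1.\tag{4}$$

## 4. The centraliser of $r$

**Lemma 4.1.** *Let $L=C/\langle r\rangle$ in case (F), and $L=C_G(q)/\langle q\rangle$ in case (E). Then $L$ is almost simple with socle $K\cong U_6(2)$. There is a decomposition $W=W_2\perp W_3$ into 3-spaces such that, for $i=2,3$, $Q_i$ maps onto $O_3(SU(W_i))$ and $r_i$ maps to a transvection in $SU(W_i)$.*

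*Proof.* The centraliser of $Z$ in $L$ is isomorphic to $C_H(r)/R_1$. In case (E), this uses Lemma 3.4(3) and the fact that $Z$ is weakly closed in $\langle z,q\rangle$. By Lemma 3.3, $Z$ is not weakly closed in this centraliser.

It is weakly closed in the image of $Q_2Q_3$. This is already known in case (F). In case (E), if $g\in C_G(q)$ and $Z^g\le Q$, then $q\in Q\cap Q^g$, so $Z^g=Z$ by Lemma 3.2(2). Theorem A now applies.

As $Z$ is the centre of a Sylow 3-subgroup of $L$, it is 3-central in $K$. Let $W_2,W_3$ be its eigenspaces. By orders, $Q_2Q_3=O_3(SU(W_2))O_3(SU(W_3))$.

The image of $r_2$ is the square of an element of order 4, so it lies in $K$. It centralises $Q_3$, so it is a transvection by (U1). Its centre lies in an eigenspace of $Z$, say $W_2$. Then $Q_2=[Q_2Q_3,r_2]=O_3(SU(W_2))$. The same argument applies to $r_3$. ∎

In case (F), $|C/C^\infty|_2\le4$, so $r\in R'\le C^\infty$. Thus
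$$F^*(C)=C^\infty\cong2\cdot U_6(2)\text{ is quasisimple in case (F).}\tag{5}$$

**For the rest of this section assume (E).** The involution $r$ acts on $L$ and centralises $Q_2Q_3$, of order $3^5$. By (U1) it centralises $K$, and hence $L$. So $C_G(q)=\langle q\rangle\times C_C(q)$, and we identify $L$ with $C_C(q)$.

**Lemma 4.2.** *There is an extraspecial group $E$ of order $2^{21}$, with centre $\langle r\rangle$, such that $N_G(E)=E\rtimes L\ge C_H(r)$. The $K$-module $A=E/\langle r\rangle$ satisfies $A\otimes\mathbb F_4\cong\Lambda^3W$.*

*Proof.* Take $W_2=\langle w_1,w_2,w_3\rangle$, and let $F$ be the monomial subgroup of $K$. Let $q_{ij}\in K$ be diagonal, with entries $\omega,\omega^{-1}$ in positions $i,j$ and 1 elsewhere. Put $E_{ij}=O_2(C_C(q_{ij}))$.

The element $q_{12}\in Q_2\setminus Z$ is $H$-conjugate to $q$. By Lemma 4.1, $r$ is a transvection in the component of $C_G(q_{12})$, and lies in a subgroup $SU_3(2)$ centralising $Q_3$. So
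$$F^*(C_C(q_{12}))=\langle q_{12}\rangle\times E_{12},\qquad E_{12}\cong2^{1+8}.\tag{6}$$
The quaternion subgroup of this $SU_3(2)$ containing $r$ lies in $E_{12}$. It centralises $q_{12}$ and $Q_3$, so, being a 2-group, it acts trivially on $V_2+V_3$. It therefore equals $R_1$.

The $F$-conjugates $Z_\lambda$ of $Z$ correspond to the ten partitions $\lambda$ of $\{1,\dots,6\}$ into two triples. Put $R_\lambda=O_2(C_C(Z_\lambda))$. These are the $F$-conjugates of $R_1$, and $R_\lambda\le E_{ij}$ whenever $i,j$ lie in the same part of $\lambda$.

The group $SU(\langle w_3,\dots,w_6\rangle)\le C_C(q_{12})$ acts naturally on $E_{12}/\langle r\rangle$. It contains the four $Z_\lambda$ for which $\lambda$ has a part $\{1,2,k\}$, and their fixed spaces are the four coordinate axes. Each of these $Z_\lambda$ acts without fixed points on the other three axes. Hence the four corresponding $R_\lambda$ commute and generate $E_{12}$.

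Any two partitions keep some common pair $i,j$ together. So all ten $R_\lambda$ commute, and their product $E$ is extraspecial of order $2^{21}$.

Each partition keeps two of $1,2,3$ together, so $E=E_{12}E_{13}E_{23}$. Thus $SU(W_3)$ normalises $E$, as does $F$. These two groups generate $K$. Indeed, $SU_3(2)$ maps vectors with three nonzero coordinates to vectors with one. So together they move any isotropic vector to $w_1+w_2$, whose transvection lies in $F$.

Diagonal and field automorphisms normalise every $Z_\lambda$. Hence $N=N_G(E)$ contains $L$, and also $C_H(r)=R_1C_L(Z)$. Since $R_1=O_2(C_H(r))$, we have $C_E(Z)=R_1$. So $C_{N/E}(Z)\cong C_H(r)/R_1$.

By Sylow's theorem, the image of $Z$ is weakly closed in that of $Q_2Q_3$. By Lemma 3.3, it is not weakly closed in its centraliser. Theorem A shows that $N/E$ is almost simple with socle $KE/E$. An element of $F$ inverts $Z$, so the Frattini argument gives $N=EKC_H(r)=EL$.

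Finally, $Z$ acts nontrivially on $A$, so the last assertion follows from (U4). ∎

The next lemma holds in any finite group.

**Lemma 4.3.** *Let $A$ be an elementary abelian 2-subgroup of $X$. Suppose that every nontrivial elementary abelian 2-subgroup $P$ of $N_X(A)/A$ contains an element $t$ with $|[A,t]|>|P|$. Then $A$ is strongly closed in every Sylow 2-subgroup containing it.*

*Proof.* Suppose that a conjugate $B$ of $A$ normalises $A$. Then $P=BA/A$ centralises $A\cap B$, which has index $|P|$ in $A$. The hypothesis forces $B=A$. Since normalisers grow in 2-groups, each 2-subgroup containing a conjugate of $A$ normalises that conjugate.

Let $n$ be the maximum of $|N_B(A):A\cap B|$ over all conjugates $B$ of $A$. We must show that $n=1$. Otherwise some $t\in N_X(A)$ lies in a conjugate of $A$ and has $|[A,t]|>n$. Among the conjugates $B$ containing $t$, choose one with $U=A\cap B$ as large as possible.

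The group $A_0=\{a\in A:[a,t]\in U\}$ normalises $U\langle t\rangle$. By Sylow's theorem in $N_X(U\langle t\rangle)$, it lies in a 2-group together with a conjugate $B_1\ge U\langle t\rangle$ of $B$. So $A_0$ normalises $B_1$. Maximality gives $A\cap B_1=U$, and hence $|A_0:U|\le n$.

On the other hand, $|A:A_0|=|[A,t]U:U|\le|C_A(t):U|$. Therefore
$$|[A,t]|=\frac{|A:U|}{|C_A(t):U|}\le|A_0:U|\le n,$$
a contradiction. ∎

**Proposition 4.4.** *$C=E\rtimes L$.*

*Proof.* We check the hypothesis of Lemma 4.3 for $A\le X=C/\langle r\rangle$. A product of one, two or three disjoint transpositions has 6, 8 or 10 orbits of length two on the triples from $\{1,\dots,6\}$. So involutions $t\in K$ of rank $1,2,3$ have
$$\dim[A,t]=6,\ 8,\ 10$$
respectively. Let $1\ne P\le L$ be an elementary abelian 2-group, and put $P_0=P\cap K$. Then $|P:P_0|\le2$ and $|P|\le2^9$.

If $P_0=1$, then $P=\langle t\rangle$ normalises a Sylow 2-subgroup of $K$, and does not centralise it by (U1). So some $\langle tt^k\rangle$ contains an involution of $K$. This gives $\dim[A,t]\ge3$, as required.

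If $P_0\ne1$ and $|P|\le2^5$, any involution of $P_0$ will do. If $|P|$ is $2^6$ or $2^7$, use an element of $P_0$ of rank at least 2. One exists because the product of two distinct commuting transvections has rank 2.

If $|P|\ge2^8$, we need an element of rank 3. Suppose that $P_0$ has none. Then the centres of its transvections lie in a line, so it has at most five transvections. In an $\mathbb F_2$-space, some hyperplane misses more than half of any nonempty set of nonzero vectors. Applying this twice gives a subgroup of $P_0$ of order at least $2^5$ whose involutions all have rank 2. But by (U4), the order of such a subgroup divides $22-6=16$.

So $A$ is strongly closed. Next we show that $O=O(C)$ is trivial. It meets $EL$ trivially, and $EL\ge C_H(r)$ contains a Sylow 3-subgroup of $C$. Hence $O$ is a $3'$-group with $C_O(Z)=1$. By (6), $C_O(q_{ij})=1$. The groups $Z,\langle q_{12}\rangle,\langle q_{13}\rangle,\langle q_{23}\rangle$ are the four subgroups of order 3 in a group $3^2$. So $O=1$ by coprime action.

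Put $X_0=\langle A^X\rangle$. By Theorem B, $X_0$ contains no involution of $K$. The normal subgroup $N_{X_0}(A)/A$ of $N_X(A)/A\cong L$ is therefore trivial. So $A$ is a self-normalising abelian Sylow 2-subgroup of $X_0$. Burnside's theorem gives $X_0=O(X_0)A=A$. Thus $E\trianglelefteq C$. ∎

## 5. A graph with components of diameter two

We return to both cases. Put $D=r^G$, and $E_d=O_2(C_G(d))$ for $d\in D$. Define
$$\Gamma(r)=(D\cap E_r)\cup r_2^C,\qquad \Gamma(r^g)=\Gamma(r)^g.$$
The elements of $\Gamma(d)$, including $d$ itself, are *adjacent* to $d$.

Conjugating by a preimage of $\sigma$ in $H_0$, and inside $C$, gives the following conjugacies of ordered pairs:
$$(r_1,r_2)\sim(r_2,r_3)\sim(r_3,r_2)\sim(r_2,r_1),\qquad (r,rq)\sim(r_2,r_2\hat e_2).\tag{7}$$
The last pair maps to a pair of noncommuting transvections of $K$.

Call a pair $(d,e)$ from $D$ *good* if one of the following holds:

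* **(a)** $d$ and $e$ are adjacent, so they commute;
* **(b)** $(d,e)$ is conjugate to $(r,rq)$, so $|de|=3$;
* **(c)** $m=[d,e]\in D$ and $d,e\in E_m$, so $|de|=4$.

**Proposition 5.1.** *Adjacency is symmetric, and any two vertices in the same connected component form a good pair. Type (c) occurs in case (E) and not in case (F).*

In each case we first show that two vertices with a common neighbour form a good pair. We then show that if $(d,e)$ is good and $x\in\Gamma(e)$, then $(d,x)$ is good.

### Proof in case (F)

Here $E_r=\langle r\rangle$, and symmetry follows from (7). By (4), $r_2^C$ maps bijectively onto the transvections of $K$. So any pair of distinct elements of $r_2^C$ is conjugate to $(r_2,r_3)$ or $(r_2,r_2\hat e_2)$. By (7), pairs with a common neighbour are good.

Let $(d,e)$ be good and $e\ne x\in\Gamma(e)$. We find a common neighbour of $d$ and $x$. In type (a), take $e$.

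In type (b), we may assume that $d,e\in r_2^C$. The space orthogonal to their centres is nondegenerate of dimension 4, so it is isometric to $\langle w_1+w_2,\dots,w_4+w_5\rangle$. Hence $\Gamma(d)\cap\Gamma(e)$ contains elements $s_1,\dots,s_4$ such that $s_i,s_j$ fail to commute exactly when $|i-j|=1$.

Now regard the $s_i$ and $x$ as transvections in $C_G(e)/\langle e\rangle$, with centres $v_i$ and $w$. Scale so that $(v_i,v_{i+1})=1$. Conjugating the $s_i$ by one another shows that every sum $v_i+v_{i+1}+\dots+v_j$ is the centre of an element of $\Gamma(d)\cap\Gamma(e)$. Two of the five numbers
$$(v_1+\dots+v_j,\,w)\in\mathbb F_4,\qquad 0\le j\le4,$$
are equal. So one of these elements commutes with $x$, and is therefore adjacent to it. ∎

### Proof in case (E)

We begin with linear algebra in $A\subset\Lambda^3W$. For a transvection $t$ with centre $v$,
$$[\Lambda^3W,t]=v\wedge\Lambda^2(v^\perp).$$
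Also $C_A(t)=[A,t]^\perp$ for the commutator form, and by (4) its preimage in $E$ is $C_E(t)$.

Let $t'$ be another transvection, with centre $v'$. If $t$ and $t'$ do not commute, then $[A,t]\cap[A,t']=0$. Hence
$$E=C_E(t')C_E(t).\tag{8}$$

If they commute, then $\ell=\langle v,v'\rangle$ is a line and $[\Lambda^3W,t',t]=v\wedge v'\wedge\ell^\perp$ has dimension 2. The three nonzero vectors of $[A,t',t]$ span three 1-spaces, which are permuted by $SU(\ell^\perp/\ell)\cong S_3$. This group has orbits of lengths 3 and 2 on the 1-spaces of $\ell^\perp/\ell$. So these three spaces are the $\Lambda^3\pi$ for the three planes $\pi\supset\ell$.

Consequently, for every plane $\pi$, the space $\Lambda^3\pi$ contains a unique nonzero vector $a_\pi$ of $A$. Call these vectors *pure*. The three pure vectors belonging to the planes on a line sum to zero. A *lift* of a vector is a preimage in $E$.

**Lemma 5.2.** *If $r\ne s\in D\cap E$, then $r\in E_s$ and $s$ lifts a pure vector.*

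*Proof.* The group $C_E(s)$ contains an extraspecial group of order $2^{19}$, whereas $|C_G(s)/E_s|_2\le2^{16}$. So $r\in E_s$. As $\Phi(E\cap E_s)\le\langle r\rangle\cap\langle s\rangle=1$, we have $|E\cap E_s|\le2^{11}$. Thus $C_{E_s}(r)$, of order $2^{20}$, has elementary abelian image of order at least $2^9$ in $C/E$. This image fixes $s\langle r\rangle$. Now apply (U3). ∎

Together with (7), this shows that adjacency is symmetric.

**Lemma 5.3.** *Let $t\in K$ be a transvection whose centre lies in the plane $\pi$. Exactly one lift $m$ of $a_\pi$ satisfies $tm\in t^E$, and this lift lies in $D\cap E_t$. Moreover, if two planes meet in a line, any lifts $m,m'$ of their pure vectors satisfy $m'\in E_m$.*

*Proof.* At most one lift satisfies $tm\in t^E$, by (4). Put $U=E\cap E_t$. By (7), $r\notin E_t$, and $C_G(r,t)$ maps onto the centraliser of a transvection in $C_G(t)/E_t$. Its normal subgroup $C_E(t)$ has order $2^{15}$, and has image of order at most $2^9$ by (U1). So $|U|\ge2^6$.

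Also $[U,C_E(t)]\le E_t\cap\langle r\rangle=1$, so $U$ maps into $C_A(t)^\perp=[A,t]$. By orders, the preimage of $[A,t]$ is $U\times\langle r\rangle$, and it is elementary abelian.

Choose another transvection $t'$ with centre in $\pi$, and let $P$ be the preimage of $[A,t']$. This is also elementary abelian, and it is normalised by $t$. Hence $t^P=t[P,t]$. By (4), $r\notin[P,t]$. So $[P,t]$ is a four-group mapping onto $[A,t',t]$, and it contains a lift of $a_\pi$.

Choose $k\in C_K(t,t')$ of order 3 acting nontrivially on $[A,t',t]$. Then
$$[P,t]=[P,t,k]\le[U\langle r\rangle,k]\le U.$$
For $1\ne m\in[P,t]$, the element $m$ is conjugate to $tm$ in $E_t$, and $tm\in t^E$. Thus $m\in D$.

By Lemma 5.2, $t\in E_m$. Since $P$ centralises $m$, we get $[P,t]\le E_m$. This proves the last assertion for one pair. It holds for all pairs because $EK$ is transitive on them. ∎

So $D\cap E$ consists of $r$ and the lifts of the pure vectors.

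**Lemma 5.4.** *Any two elements $d,e\in\Gamma(r)$ form a good pair. In particular, they are adjacent if they commute.*

*Proof.* We may assume that $d,e\ne r$. Since $C=EL$, every element of $r_2^C$ is $E$-conjugate to a transvection of $K$.

*Case 1: $d,e\in E$.* If $e\in\{d,dr\}$, then $e\in E_d$. The remaining pairs form three $EK$-orbits, according to the intersection of their planes. It therefore suffices to exhibit three inequivalent good pairs among them.

* Lemma 5.3 gives a pair with $e\in E_d$.
* In that lemma, $r,t\in E_m$. Conjugating $m$ to $r$ gives an adjacent pair with $e\notin E_d$.
* The pure vectors span the irreducible module $A$, so some pair does not commute. This pair has type (c).

*Case 2: $d\in E$, and $e=t\in K$ has centre $v$.* Let $d$ lift $a_\pi$. If $v\in\pi$, take $m$ as in Lemma 5.3. Then $d\in\{m,mr\}$, so $d,t\in E_m$, and Case 1 applies at $m$.

If $v\notin\pi$, the three planes on $\ell=\pi\cap v^\perp$ are $\pi$, $\pi^t$ and $\langle\ell,v\rangle$. So $m=[t,d]$ lifts $a_{\langle\ell,v\rangle}$, and $tm=t^d$. Lemmas 5.2 and 5.3 give $m\in D$ and $t,d\in E_m$. The pair has type (c).

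*Case 3: $d=t$ and $e\in(t')^E$, for transvections $t,t'\in K$.* If $t,t'$ do not commute, then $(d,e)$ is conjugate to $(t,t')$ by (8). It has type (b) by (7).

Otherwise choose a plane containing both centres, and take $m$ as in Lemma 5.3 for $t$. By (4), $e$ commutes with $m$, so $e\in\Gamma(m)$ by Case 2. Since $d\in E_m$, the earlier cases apply at $m$. ∎

Now let $(d,e)$ be good and $x\in\Gamma(e)$. By Lemmas 5.2 and 5.3, a step from $r$ to a transvection $t$ can be replaced by two steps $r,m,t$, with $m\in E_r$ and $t\in E_m$. So we may assume that $x\in E_e$. It suffices to find a common neighbour of $d$ and $x$.

In type (a), take $e$.

In type (b), we may assume that $(e,d)=(r,rq)$. Every transvection of $K$ is adjacent to $d$, because $q$ centralises $K$ and $d\in r^{\langle q\rangle}$. Some transvection of $K$ commutes with $x$, and is adjacent to it by Lemma 5.4.

In type (c), we have $m=[d,e]\in E_e$. Choose $m'\in D\cap E_e$ whose plane meets that of $m$ in a line. Then $\langle e,m,m'\rangle$ is elementary abelian of order 8 and lies in $E_e\cap E_m$. All its involutions lie in $D$. Each of $d\in E_m$ and $x\in E_e$ centralises a subgroup of index at most 2 in it. So one of its involutions commutes with both, and is adjacent to both by Lemma 5.4.

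This proves Proposition 5.1. ∎

## 6. The identification

Let $\Delta$ be the connected component of $r$, and let $M$ be its stabiliser in $G$. Put $M_0=\langle\Delta\rangle$ and $G_0=\langle D\rangle$. Then $\Delta=r^M$, and $C_G(d)\le M$ for all $d\in\Delta$.

The $r_i$ are pairwise adjacent, and $Q$ is generated by the $C_Q(r_i)$. So $Q\le M$. Since $N_G(Z)=QN_{N_G(Z)}(\Omega)$, and the second factor permutes the $r_i$, we get $N_G(Z)\le M$.

**Lemma 6.1.** *$M$ and $G$ are almost simple, with socles $M_0$ and $G_0$. Moreover $M_0\cong{}^2E_6(2)$ in case (E), and $M_0\cong M(22)$ in case (F).*

*Proof.* By (5) and Proposition 4.4, $\langle r\rangle$ is the only minimal normal subgroup of $C$, and its only nontrivial abelian normal subgroup.

Let $X\in\{M,G\}$, and let $N$ be a minimal normal subgroup of $X$. Suppose that $C_N(r)=1$. Then every element of $\Delta$ inverts $N$. The group $Q$ is generated by products of two elements of $\Delta$, so $N\le C_G(Q)=Z$. This is absurd, since $r$ centralises $Z$.

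Hence $r\in N$. So $N=\langle r^X\rangle$ is the unique minimal normal subgroup. It contains $Q$, so it is a direct product of nonabelian simple groups. The coordinates of $r$ lie in $Z(C_N(r))=\langle r\rangle$, so $r$ lies in one factor. The product of the other factors is normal in $C$ and does not contain $r$, so it is trivial. Thus $N$ is simple.

We have $C^\infty=\langle r_2^C\rangle\le M_0$. Adjacent vertices of $\Delta$ are conjugate in $M_0$: the elements $r_2,r_3$ are conjugate in $C^\infty$, and the elements $m,t$ of Lemma 5.3 are conjugate in $\langle E,E_t\rangle$. So $\Delta$ is a class of $M_0$, and Theorem C applies by Proposition 5.1.

In the first list of that theorem, only $M(22)$ has a transposition centraliser with a component $2\cdot U_6(2)$. In the second, only the long root elements of ${}^2E_6(2)$ have a centraliser with $O_2\cong2^{1+20}$ and a composition factor $U_6(2)$. ∎

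It remains to prove that $M_0=G_0$. We use the action of $G$ on the cosets of $M$. A subgroup or element of $M$ fixes exactly one point if its normaliser, respectively centraliser, lies in $M$ and all its $G$-conjugates in $M$ are $M$-conjugate.

**Lemma 6.2.** *$Z$ fixes exactly one point of $G/M$.*

*Proof.* We have $Z=Z(S\cap M_0)$. Suppose that $Y\le M$ is conjugate to $Z$ in $G$ but not in $M$. Then $Y$ is not 3-central in $M_0$. Since $H_Y$ is soluble, (S1) excludes case (E).

In case (F), a Sylow 3-subgroup $P$ of $C_M(Y)$ has order $3^7$, and we may assume that $P\le S$. As $|H_Y/Q_Y|_3=9$, the group $P\cap Q_Y$ has order at least $3^5$ and is nonabelian. Hence $Y\le P'\le S'\le Q$. Lemma 3.2(3) now shows that $3^8$ divides $|C_H(Y)|$, a contradiction. ∎

**Lemma 6.3.** *We have $r^G\cap M=r^M$. In case (F), also $u^G\cap M=u^M$.*

*Proof.* Let $s$ be one of these involutions. Every perfect subgroup of $C_G(s)$ of order divisible by $3^4$ contains a conjugate of $Z$. For $s=u$, this follows from Lemma 3.4(4). For $s=r$, the group $Q_2Q_3$ has index 3 in a Sylow 3-subgroup of $C^\infty$, and every subgroup of order 27 in $Q_2Q_3$ contains $Z$.

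Let $d=s^g\in M$. By (S2) and the previous paragraph, $C_M(d)$ contains a conjugate $Y$ of $Z$. Choose Sylow 3-subgroups $P\ge Z$ of $C_G(s)$ and $P_1\ge Y$ of $C_G(d)$. Multiplying $g$ by an element of $C_G(d)$, we may assume that $P^g=P_1$.

Both groups fix a point of $G/M$, since $S\le M$. By Lemma 6.2, the only point that either can fix is $M$. Hence $g\in M$. ∎

**Lemma 6.4.** *In case (F), $C_G(u)\le M$.*

*Proof.* Put $X=C_G(u)$. Suppose that $d\in r^X$ commutes with $r$ modulo $\langle u\rangle$. Then $r^d\in\{r_1,r_2\}$, so $d\in M$. By Lemma 6.3, both $d$ and $du\in r_2^X$ lie in $\Delta$. Each generates a 2-group with $r$, so both lie in $\Gamma(r)$ by Proposition 5.1.

Their images in $C/\langle r\rangle$ commute, and each is trivial or a transvection. Their product is a transvection, so one of them is trivial. Thus $d\in r\langle u\rangle$. The $Z^*$-theorem in $X/\langle u\rangle$ and the Frattini argument give
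$$X=O(X)\,N_X(\langle r_1,r_2\rangle).$$
The second factor permutes $r_1$ and $r_2$, so it lies in $M$.

By (S3), $O(X)\cap M=1$. So every element of $\Delta\cap X$ inverts $O(X)$. The group $Q_3$ is generated by products of two such elements, so it centralises $O(X)$. Hence $O(X)\le H\le M$. ∎

**Proof of the Theorem.** Proposition 3.1 is the assertion about $Q$. Let $s=r$ in case (E), and $s=u$ in case (F). By Lemmas 6.3 and 6.4, $s$ fixes exactly one point of $G/M$.

Put $P=M\cap G_0$. Then $s$ fixes exactly one point of $G_0/P$, so $|G_0:P|$ is odd. By (S3), $|s^P|$ is odd as well. So $s$ is 2-central in the simple group $G_0$.

Since $M_0\trianglelefteq P$, the group $P$ is neither soluble nor alternating. Theorem D gives $P=G_0$, and therefore $M_0=G_0$. By Lemma 6.1, $G$ is almost simple with socle ${}^2E_6(2)$ in case (E) and $M(22)$ in case (F). The outer automorphism groups are $S_3$ and $C_2$, so $G$ is one of the groups listed. ∎

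## References

[As] M. Aschbacher, *3-Transposition Groups*, Cambridge Tracts in Mathematics 124, 1997.

[AS] M. Aschbacher and G. Seitz, Involutions in Chevalley groups over fields of even order, *Nagoya Math. J.* 63 (1976), 1–91.

[Ast] S. Astill, *Odd Characterizations of Almost Simple Groups*, PhD thesis, arXiv:1209.5542.

[At] J. Conway, R. Curtis, S. Norton, R. Parker and R. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[Fi] B. Fischer, Finite groups generated by 3-transpositions I, *Invent. Math.* 13 (1971), 232–246.

[Ga] P. Gautam, Fusion systems on Sylow 3-subgroups of Fischer and Monster sporadic groups I, arXiv:2604.24676.

[Gl] G. Glauberman, Central elements in core-free groups, *J. Algebra* 4 (1966), 403–420.

[Go] D. Goldschmidt, 2-fusion in finite groups, *Ann. of Math.* 99 (1974), 70–117.

[GLS] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

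[Ho] D. Holt, Transitive permutation groups in which an involution central in a Sylow 2-subgroup fixes a unique point, *Proc. London Math. Soc.* 37 (1978), 165–192.

[Lu] F. Lübeck, Small degree representations of finite Chevalley groups in defining characteristic, *LMS J. Comput. Math.* 4 (2001), 135–169.

[Pa] C. Parker, A 3-local characterization of $U_6(2)$ and $Fi_{22}$, *J. Algebra* 300 (2006), 707–728.

[PSS] C. Parker, M. R. Salarian and G. Stroth, A characterisation of almost simple groups with socle ${}^2E_6(2)$ or $M(22)$, *Forum Math.* 27 (2015), 2853–2899; arXiv:1108.1894.

[PS1] C. Parker and G. Stroth, An identification theorem for groups with socle $PSU_6(2)$, *J. Aust. Math. Soc.* 93 (2012), 277–310; arXiv:1102.5392, whose numbering is used here.

[PS2] C. Parker and G. Stroth, $F_4(2)$ and its automorphism group, *J. Pure Appl. Algebra* 218 (2014), 852–878; arXiv:1108.1661.

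[Ti] F. G. Timmesfeld, A characterization of the Chevalley- and Steinberg-groups over $F_2$, *Geom. Dedicata* 1 (1973), 269–321.

[Wi] R. A. Wilson, Maximal subgroups of ${}^2E_6(2)$ and its automorphism groups, arXiv:1801.08374.
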